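\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\ZZ{\mathcal{Z}}
\def\CC{\mathcal{C}}
\def\RR{\mathcal{R}}
\def\TT{\mathcal{T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Bipartite rigidity of cubical and simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai, Nevo and Novik posed three problems on the bipartite rigidity of graphs of polytopes. Two of them ask whether the graph of a cubical $d$-polytope can be made $(k,l)$-rigid by adding $2^{d-1}-kl$ edges, for certain pairs with $k+l=d+1$. Folkerts recently settled the case $k=1$. We give a positive answer for all pairs when $d\geq 6$ and no hyperplane of the polytope crosses itself, and for $d=4,5$ when, in addition, no hyperplane touches itself. The third problem concerns facet-ridge graphs of balanced $(d-1)$-manifolds, and we solve it completely. These graphs, when bipartite, are $(k,d+1-k)$-stress free for every $k$. The absence of missing facets forces them to be $(k,d-k)$-rigid exactly when $k=1$ or $k=d-1$.
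\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two rigidity theorems for polytopes}

The basic lower bounds on face numbers of simplicial and of cubical polytopes both come from rigidity theorems. The simplicial one is classical.

\begin{prop}[Dehn, Whiteley \cite{Wh84}]\label{prop:Whiteley}
The graph of a simplicial $d$-polytope in $\R^d$, $d\geq 3$, is infinitesimally rigid.
\end{prop}

Kalai \cite{Kal} observed that this implies Barnette's inequality $f_1\geq df_0-\binom{d+1}{2}$. The graph of a cubical $d$-polytope, $d\geq3$, is bipartite \cite{BB}, and Kalai, Nevo and Novik \cite{KNN} introduced the following rigidity theory for such graphs.

Let $G=(A\uplus B,E)$ be a bipartite graph. A \emph{$(k,l)$-embedding} of $G$ consists of vectors $x_a\in\R^k$ for $a\in A$ and $y_b\in\R^l$ for $b\in B$. A \emph{motion} of this embedding consists of vectors $\alpha_a\in\R^l$ and $\beta_b\in\R^k$ such that
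\begin{equation}\label{eq:motion}
\alpha_a\cdot y_b+\beta_b\cdot x_a=0\qquad\text{for all } ab\in E.
\end{equation}
Each $l\times k$ matrix $S$ gives a \emph{trivial} motion $\alpha_a=Sx_a$, $\beta_b=-S^{T}y_b$. A \emph{stress} is a linear dependence among the equations (\ref{eq:motion}). The graph is \emph{$(k,l)$-rigid} if a generic $(k,l)$-embedding has only trivial motions, and \emph{$(k,l)$-stress free} if it has no nonzero stress.

\begin{prop}[Folkerts {\cite[Prop.~3.2]{Fol}}]\label{prop:Folkerts}
Let $P$ be a cubical $d$-polytope, $d\geq4$. A motion of a generic $(1,d)$-embedding of the graph of $P$ that vanishes on one facet vanishes everywhere.
\end{prop}

From this Folkerts deduced the inequality $f_1\geq\frac{d+1}{2}f_0-2^{d-1}$, which had been conjectured by Jockusch \cite{Joc}. In this paper we study the $(k,l)$-rigidity of graphs of polytopes for general $k$ and $l$. There is an essential difference between $k=1$ and $k,l\geq2$. In the first case rigidity is decided by counting edges in subgraphs \cite{Wh89}, and in the second such counts do not suffice \cite[Example 5.5]{KNN}.

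\subsection{Cubical polytopes}

Problems 6.1 and 6.2 of \cite{KNN} are special cases of the following question. The first is the case of even $d$ and $k\in\{1,2\}$, and the second is the case $k=\lfloor\frac{d+1}{2}\rfloor$.

\begin{prob}\label{prob:cubical}
Let $P$ be a cubical $d$-polytope and let $k+l=d+1$. Can the graph of $P$ be made $(k,l)$-rigid by adding $2^{d-1}-kl$ edges?
\end{prob}

The answer is known to be positive for $d=3$ and $k=2$ \cite[Theorem 4.1]{KNN}, for stacked polytopes and $k=2$ \cite[Prop.~6.5]{KNN}, and for $d\geq 4$ and $k=1$ \cite[Cor.~5.3]{Fol}.

Consider the equivalence relation on the edges of $P$ generated by being opposite in a square face. Its classes are the \emph{hyperplanes} of $P$. A hyperplane \emph{crosses} a face if it contains an edge of that face. We call a hyperplane \emph{embedded} if it does not contain two adjacent edges of a square, and \emph{clean} if its edges are pairwise disjoint. Thus an embedded hyperplane does not cross itself, and a clean one does not touch itself either; compare \cite{HW}.

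\begin{theo}\label{thm:cubical}
Let $P$ be a cubical $d$-polytope, $d\geq4$, and let $1\leq k\leq l$ with $k+l=d+1$. Assume that every ridge of $P$ is crossed by at least $k-1$ embedded hyperplanes. If $l=3$, assume that these hyperplanes are clean. Then the following hold, whichever side of the graph $G(P)$ is called $A$.
\begin{enumerate}
\item A motion of a generic $(k,l)$-embedding of $G(P)$ that vanishes on one facet vanishes everywhere.
\item For every facet $F$, the graph $G(P)$ can be made $(k,l)$-rigid by adding $2^{d-1}-kl$ edges between vertices of $F$.
\end{enumerate}
\end{theo}

For $k=1$ the hypothesis is empty and we recover the results of Folkerts, whose local argument is an ingredient of our proof. For $k=2$ it asks only that one of the $d-2$ directions of each ridge belong to an embedded hyperplane. The case $l=3$ occurs only for $d=4,5$.

\begin{cor}\label{cor:cubical}
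Problem \ref{prob:cubical} has a positive answer for all $k,l$ if $d\geq6$ and all hyperplanes of $P$ are embedded, and also if $d\geq4$ and all hyperplanes of $P$ are clean.
\end{cor}

All hyperplanes are clean if the boundary complex of $P$ is isomorphic to a subcomplex of a cube. This covers cubical zonotopes, stacked cubical polytopes, and the neighborly cubical polytopes of \cite{JZ}. Hyperplanes of cubical polytopes can cross themselves \cite{SZ}, and we have not been able to remove the hypothesis. So for $k,l\geq2$ our answer to Problem \ref{prob:cubical} is a partial one.

\subsection{Simple polytopes and balanced complexes}

A $(d-1)$-dimensional simplicial complex is \emph{balanced} if its graph is properly colored with $d$ colors. Its \emph{facet-ridge graph} has the facets as vertices, with two facets adjacent when they share a ridge. The simple polytopes with a bipartite graph are the duals of the balanced simplicial polytopes. More generally, a simply connected closed combinatorial manifold is balanced if and only if its facet-ridge graph is bipartite \cite{Jos}.

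Problem 6.10 of \cite{KNN} asks two questions about such a balanced manifold. Is its facet-ridge graph $(\lfloor\frac{d+1}{2}\rfloor,\lceil\frac{d+1}{2}\rceil)$-stress free? If there are no missing facets, is this graph $(k,d-k)$-rigid for $1\leq k\leq d-1$? Here a \emph{missing facet} is a set of $d$ vertices that is not a face although all its proper subsets are. Both questions were answered positively in \cite{KNN} for $d=3$. We answer them for all $d$.

By a \emph{pseudomanifold} we mean a finite pure simplicial complex in which every ridge lies in exactly two facets and whose facet-ridge graph is connected.

\begin{theo}\label{thm:simple}
Let $K$ be a balanced $(d-1)$-dimensional pseudomanifold, $d\geq3$, whose facet-ridge graph $G$ is bipartite.
\begin{enumerate}
\item $G$ is $(k,d+1-k)$-stress free for all $1\leq k\leq d$.
\item If $K$ has no missing facets, then $G$ is $(1,d-1)$-rigid and $(d-1,1)$-rigid.
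\item For every $d\geq4$ there is such a $K$, the boundary of a polytope with no missing facets, for which $G$ is not $(k,d-k)$-rigid for any $2\leq k\leq d-2$.
\end{enumerate}
\end{theo}

Section 2 collects background on bipartite rigidity and on hyperplanes. Section 3 contains three rigidity lemmas, the first of which gives Theorem \ref{thm:simple}(1). Theorem \ref{thm:cubical} is proved in Section 4, and the rest of Theorem \ref{thm:simple} in Section 5. Section 6 describes what remains open.

\section{Preliminaries on rigidity and cubical polytopes}

\subsection{Bipartite rigidity}

A collection of vectors is \emph{generic} if its coordinates are algebraically independent over $\Q$. The matrix of the system (\ref{eq:motion}) is the \emph{rigidity matrix}. It has $|E|$ rows and $l|A|+k|B|$ columns. A stress is a vector $(\omega_{ab})\in\R^E$ with
\begin{equation}\label{eq:stress}
\sum_{a:\,ab\in E}\omega_{ab}\,x_a=0\quad(b\in B),\qquad
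\sum_{b:\,ab\in E}\omega_{ab}\,y_b=0\quad(a\in A).
\end{equation}

Every submatrix of the rigidity matrix attains its largest rank at a generic embedding. Hence a graph is $(k,l)$-stress free as soon as one $(k,l)$-embedding has no nonzero stress. In particular, stress freeness is preserved when $k$ or $l$ increases. Deleting the columns that belong to a set of vertices, we also obtain the following.

\begin{lem}\label{lem:special}
Let $U$ be a set of vertices of $G$. If some $(k,l)$-embedding of $G$ has no nonzero motion that vanishes on $U$, then the same holds for every generic $(k,l)$-embedding.
\end{lem}

We use two facts from \cite{KNN} about graphs with $|A|\geq k$ and $|B|\geq l$. First, the generic rank of the rigidity matrix is at most $l|A|+k|B|-kl$, with equality if and only if $G$ is $(k,l)$-rigid. Equality holds for the complete bipartite graph \cite[Prop.~3.3 and Remark 3.4]{KNN}. Consequently, if the generic space of motions has dimension $\mu$, then $G$ can be made $(k,l)$-rigid by adding $\mu-kl$ edges. The second fact is Whiteley's criterion \cite{Wh89}, in the form given in \cite[Theorem 5.4]{KNN}.

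\begin{prop}[Whiteley]\label{prop:count}
Suppose that $|E|=l|A|+|B|-l$ and $|B|\geq l$. Suppose also that every induced subgraph with sides $A'\neq\emptyset$ and $B'$, $|B'|\geq l$, has at most $l|A'|+|B'|-l$ edges. Then $G$ is $(1,l)$-rigid.
\end{prop}

\subsection{Hyperplanes and zones}

Let $P$ be a cubical $d$-polytope, $d\geq4$. By a face we mean a nonempty proper face. A face is the smallest face containing any two of its opposite vertices. It is also the smallest face containing its edges at any one of its vertices. For an $m$-face $Q$, the face figure $P/Q$ is a simplicial polytope of dimension $d-1-m$.

Let $H$ be an embedded hyperplane. The edges of $H$ in a given face form at most one parallel class, because two classes would meet in a square. In particular, each square contains an even number of edges of $H$. As $H^1(\partial P;\Z/2\Z)=0$, there is a function $\phi_H$ from the vertices of $P$ to $\{0,1\}$ that changes its value exactly along the edges of $H$.

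\begin{defi}
Fix distinct embedded hyperplanes $H_1,\dots,H_m$. A face is \emph{transversal} if it is crossed by every $H_i$. Join two transversal facets if they share a transversal ridge. A connected component $\ZZ$ of the resulting graph is a \emph{zone} of $H_1,\dots,H_m$. We write $G(\ZZ)$ for the union of the graphs of the facets in $\ZZ$.
\end{defi}

Put $\phi_i=\phi_{H_i}$ and $\phi=(\phi_1,\dots,\phi_m)$. A transversal $j$-face $Q$ is combinatorially the product of a $(j-m)$-cube with $[0,1]^m$, and $\phi$ is the projection to the second factor. For $\epsilon\in\{0,1\}^m$ we write $Q_\epsilon$ for the $(j-m)$-face of $Q$ on whose vertices $\phi=\epsilon$. If $m=0$, then all faces are transversal and there is a single zone.

\section{Three rigidity lemmas}

Our first lemma produces stress free graphs from colorings.

\begin{lem}[Coloring Lemma]\label{lem:color}
Let $K$ be a balanced $(d-1)$-dimensional pseudomanifold whose facet-ridge graph $G$ is bipartite. If $k,l\geq1$ and $k+l=d+1$, then $G$ is $(k,l)$-stress free.
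\end{lem}

\begin{proof}
Give each edge of $G$ the color that is absent from the corresponding ridge. Every vertex of $G$ then lies on exactly one edge of each color $1,\dots,d$. Assign distinct real numbers to the vertices of $K$. For a facet $\sigma$, let $p_i(\sigma)$ be the number assigned to its vertex of color $i$. For an edge $ab$ of $G$, we have $p_i(a)\neq p_i(b)$ if and only if $ab$ has color $i$. Consider the embedding
\[
x_a=\bigl(1,p_1(a),\dots,p_{k-1}(a)\bigr),\qquad
y_b=\bigl(1,p_k(b),\dots,p_{d-1}(b)\bigr),
\]
and let $\omega$ be a stress.

For $b\in B$ and $i<k$, the equations (\ref{eq:stress}) give $\sum_a\omega_{ab}\,(p_i(a)-p_i(b))=0$. Only the edge of color $i$ contributes to this sum, so $\omega$ vanishes on that edge. In the same way, the equations at the vertices of $A$ show that $\omega$ vanishes on the edges of colors $k,\dots,d-1$. Finally, $\sum_a\omega_{ab}=0$ shows that it vanishes on the edges of color $d$.
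\end{proof}

The graph of the $n$-cube is the facet-ridge graph of the boundary of the $n$-dimensional cross-polytope. It is therefore $(k,l)$-stress free whenever $k+l\geq n+1$.

\begin{cor}\label{cor:cube}
If $d\geq4$ and $k+l=d+1$, then the space of motions of a generic $(k,l)$-embedding of the graph of the $(d-1)$-cube has dimension
\[
(d+1)2^{d-2}-(d-1)2^{d-2}=2^{d-1}.
\]
\end{cor}

The second lemma, together with its proof, is the local step of Folkerts \cite[Lemma 3.1]{Fol}. He applies it to vertex figures, and we will apply it to figures of higher-dimensional faces.

\begin{lem}[Link Lemma]\label{lem:link}
Let $L$ be a simplicial $(l-1)$-polytope, $l\geq4$, and let $T$ be a facet of $L$. Take generic vectors $y_0$ and $y_{uv}$ in $\R^l$, where $uv$ ranges over the edges of $L$. Suppose that vectors $\alpha_v\in\R^l$, indexed by the vertices of $L$, satisfy
\begin{itemize}
\item $\alpha_v\cdot y_0=0$ for every vertex $v$,
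\item $(\alpha_u-\alpha_v)\cdot y_{uv}=0$ for every edge $uv$, and
\item $\alpha_v=0$ for every vertex $v$ of $T$.
\end{itemize}
Then $\alpha_v=0$ for all $v$.
\end{lem}

\begin{proof}
The assertion is that a certain matrix has independent columns, so it suffices to verify it for one choice of the $y$'s. Let $q_v\in\R^{l-1}$ be the positions of the vertices of $L$. Take $y_0=(0,\dots,0,1)$ and $y_{uv}=\pm(q_u-q_v,0)$. Then the $\alpha_v$ lie in $\R^{l-1}$ and form an ordinary infinitesimal motion of the graph of $L$. By Proposition \ref{prop:Whiteley}, $\alpha_v=Mq_v+c$ with $M$ skew-symmetric. This affine map vanishes on the affine hull of $T$, so $M$ has rank at most $1$. The rank of $M$ is even, hence $M=0$ and $c=0$.
\end{proof}

The Link Lemma is false for $l=3$, since polygons are flexible. In that case we use an analog of Fogelsanger's theorem on minimal cycles \cite{Fog}, and we prove it by his method of decomposition. A \emph{circuit} is a nonempty finite family of $4$-cycles in a complete bipartite graph, with repetitions allowed, whose edge sets sum to zero modulo $2$ and which is minimal with this property.

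\begin{lem}[Circuit Lemma]\label{lem:circuit}
The union of the $4$-cycles in a circuit is a $(2,2)$-rigid graph.
\end{lem}

\begin{proof}
We use the Contraction Lemma \cite[Lemma 3.8]{KNN} in the following form. If two vertices on the same side have at least two common neighbors, and identifying them gives a $(2,2)$-rigid graph, then the original graph is $(2,2)$-rigid.

We argue by induction on the number of vertices. Let $\CC$ be a circuit, and let $a,a'\in A$ be the two vertices of $A$ on one of its cycles. Let $\CC_0$ consist of the members of $\CC$ that contain both $a$ and $a'$. Identifying $a'$ with $a$ induces a linear map on edge sets modulo $2$. It sends each member of $\CC_0$ to zero and each of the other members to a $4$-cycle. These $4$-cycles sum to zero. Hence $\CC\setminus\CC_0$ can be partitioned into families $\CC_1,\dots,\CC_t$, $t\geq0$, whose images are circuits.

Fix $i\geq1$ and let $G_i$ be the union of the cycles in $\CC_i$. The sum of the members of $\CC_i$ is sent to zero, so it equals $\sum_{b\in B_i}(ab+a'b)$ for some $B_i\subseteq B$. The set $B_i$ is nonempty by the minimality of $\CC$. Its size is even, because a sum of cycles has even degree at $a$. Thus $a$ and $a'$ have at least two common neighbors in $G_i$. By induction and the Contraction Lemma, $G_i$ is $(2,2)$-rigid.

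The members of $\CC_0$ are complete bipartite graphs, so they are $(2,2)$-rigid as well. The union of $\CC$ is therefore covered by rigid subgraphs that all contain $a$ and $a'$. On each of them, a motion of a generic embedding is the trivial motion of some $2\times2$ matrix $S$. Since $Sx_a=\alpha_a$ and $Sx_{a'}=\alpha_{a'}$, all these matrices coincide, and the motion is trivial.
\end{proof}

\section{Cubical polytopes}

Throughout this section $P$ is a cubical $d$-polytope, $d\geq4$, and
\[
1\leq k\leq l,\qquad k+l=d+1,\qquad m=k-1.
\]
We show that a motion of a zone of $m$ hyperplanes is determined by its values on one facet. To do so we use the functions $\phi_i$ as coordinates of the embedding. (Specializations in which many vertices share a position also underlie the rigid partitions of \cite{KLM}.) Different zones require different special embeddings, and Lemma \ref{lem:special} carries all the conclusions over to one generic embedding.

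\begin{prop}\label{prop:zone}
Assume that $l\geq4$. Let $\ZZ$ be a zone of $m$ distinct embedded hyperplanes. A motion of a generic $(k,l)$-embedding of $G(\ZZ)$ that vanishes on one facet of $\ZZ$ is zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem:special}, we may work with the embedding in which the $y_b$ are generic and
\[
x_a=(1,\phi(a))\in\R^{k}.
\]
Let $(\alpha,\beta)$ be a motion of $G(\ZZ)$ that vanishes on $F\in\ZZ$. Let $F'\in\ZZ$ share a transversal ridge $R$ with $F$. As $\ZZ$ is connected, it suffices to show that the motion vanishes on $F'$.

\smallskip\noindent{\bf Step 1:} \emph{the face figure at a vertex of $R$.}
Let $b\in B$ be a vertex of $R$. For each $i$, exactly one edge of $R$ at $b$ belongs to $H_i$. These $m$ edges span an $m$-face $Q$ of $R$. The figure $L=P/Q$ is a simplicial polytope of dimension $d-1-m=l-1\geq3$. Every face containing $Q$ is transversal. Since the facet-ridge graph of $L$ is connected, all facets of $P$ that contain $Q$ belong to $\ZZ$.

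Put $\epsilon=\phi(b)$. A face $Q'\supseteq Q$ is the smallest face containing $Q$ and $Q'_\epsilon$, so the map $Q'\mapsto Q'_\epsilon$ is injective. A vertex of $L$ is an $(m+1)$-face $Q'\supset Q$, and then $Q'_\epsilon$ is an edge $ba$. We identify this vertex of $L$ with $a\in A$. An edge $aa'$ of $L$ is an $(m+2)$-face $Q'\supset Q$, and then $Q'_\epsilon$ is a square with vertices $b,a,z_{aa'},a'$, where $z_{aa'}\in B$. A square is determined by two opposite vertices, so the vertices $z_{aa'}$ are distinct from each other and from $b$. All these edges and squares lie in $G(\ZZ)$.

\smallskip\noindent{\bf Step 2:} \emph{the motion vanishes at the vertices of $F'$ in $A$.}
Since $\beta_b=0$, equation (\ref{eq:motion}) gives $\alpha_a\cdot y_b=0$ for every vertex $a$ of $L$. For an edge $aa'$ of $L$ we have $x_a=x_{a'}=(1,\epsilon)$. Subtracting the equations of the edges $az_{aa'}$ and $a'z_{aa'}$ therefore gives
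\[
(\alpha_a-\alpha_{a'})\cdot y_{z_{aa'}}=0 .
\]
Moreover, $\alpha$ vanishes on the facet $F/Q$ of $L$. By the Link Lemma, $\alpha$ vanishes at all vertices of $L$. One of them is the neighbor of $b$ in $F'\setminus R$. Every vertex of $F'\setminus R$ that lies in $A$ arises in this way from some $b$, and the vertices of $R$ belong to $F$.

\smallskip\noindent{\bf Step 3:} \emph{the motion vanishes at the vertices of $F'$ in $B$.}
Let $b'$ be such a vertex. By Step 2, $\beta_{b'}\cdot x_a=0$ for every neighbor $a$ of $b'$ in $F'$. Since $\dim F'>m$, one of these neighbors has $\phi(a)=\phi(b')$. For each $i$, another has a value of $\phi$ that differs from $\phi(b')$ in the $i$th coordinate only. The corresponding $m+1$ vectors $x_a$ form a basis of $\R^k$, so $\beta_{b'}=0$.
\end{proof}

It remains to treat the pairs $(k,l)=(2,3)$ and $(3,3)$.

\begin{prop}\label{prop:zone3}
Assume that $l=3$. Let $\ZZ$ be a zone of $m$ distinct clean hyperplanes. A motion of a generic $(k,3)$-embedding of $G(\ZZ)$ that vanishes on one facet of $\ZZ$ is zero.
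\end{prop}

\begin{proof}
The facets have dimension $m+2$, so $F_\epsilon$ is a square for all $F\in\ZZ$ and $\epsilon\in\{0,1\}^m$. We first check that $\CC_\epsilon=\{F_\epsilon:F\in\ZZ\}$ is a circuit.

Each vertex lies on at most one edge of each $H_i$. Hence $Q_\epsilon$ determines the edges of a transversal face $Q$ at any vertex of $Q_\epsilon$, and so determines $Q$. The edges of $F_\epsilon$ are the faces $R_\epsilon$, where $R$ is a transversal ridge of $F$. Each such $R$ lies in exactly two facets, both in $\ZZ$. Thus every edge that occurs in $\CC_\epsilon$ occurs in exactly two of its squares. As $\ZZ$ is connected, no nonempty proper subfamily of $\CC_\epsilon$ sums to zero. By the Circuit Lemma, the union $G_\epsilon$ of $\CC_\epsilon$ is $(2,2)$-rigid.

Choose generic numbers $t_v$, one for each vertex. Rescaling the individual vectors of an embedding does not change the rank of the rigidity matrix. So the $(2,2)$-embedding $v\mapsto(1,t_v)$ of $G_\epsilon$ has only trivial motions.

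Suppose that $k=3$. By Lemma \ref{lem:special} we may use the embedding
\[
x_a=(1,t_a,\phi_2(a)),\qquad y_b=(1,t_b,\phi_1(b)).
\]
Let $(\alpha,\beta)$ be a motion that vanishes on $F\in\ZZ$. On $G_\epsilon$, the vectors
\[
(\alpha_{a,1}+\epsilon_1\alpha_{a,3},\ \alpha_{a,2}),\qquad
(\beta_{b,1}+\epsilon_2\beta_{b,3},\ \beta_{b,2})
\]
form a motion of the embedding $v\mapsto(1,t_v)$. This motion is trivial and vanishes on the square $F_\epsilon$, so it is zero. Every vertex of $G(\ZZ)$ lies in some $G_\epsilon$. Hence there are numbers $\lambda_a,\mu_b$ with
\[
\alpha_a=\lambda_a(-\phi_1(a),0,1),\qquad \beta_b=\mu_b(-\phi_2(b),0,1).
\]
Equation (\ref{eq:motion}) now reads
\[
\lambda_a\bigl(\phi_1(b)-\phi_1(a)\bigr)+\mu_b\bigl(\phi_2(a)-\phi_2(b)\bigr)=0 .
\]
Every vertex of $G(\ZZ)$ lies on an edge of $H_1$ and on an edge of $H_2$, both in $G(\ZZ)$. The edges of $H_1$ give $\lambda_a=0$, and the edges of $H_2$ give $\mu_b=0$.

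For $k=2$, take $x_a=(1,t_a)$ and the same $y_b$. The graphs $G_\epsilon$ now give $\beta_b=0$ and $\alpha_a=\lambda_a(-\phi_1(a),0,1)$. The edges of $H_1$ again give $\lambda_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubical}]
Take a motion of a generic $(k,l)$-embedding of $G(P)$ that vanishes on a facet $F$, and let $F'$ be an adjacent facet. Choose $m$ hyperplanes crossing the ridge $F\cap F'$ as in the hypothesis. Then $F$ and $F'$ lie in one zone $\ZZ$ of these hyperplanes. The embedding restricts to a generic embedding of $G(\ZZ)$, so by Proposition \ref{prop:zone} or \ref{prop:zone3} the motion vanishes on $F'$. Since the facet-ridge graph of $P$ is connected, this proves (1).

Each side of the graph of $F$ has $2^{d-2}\geq d\geq l$ vertices. By Corollary \ref{cor:cube}, this graph can be made $(k,l)$-rigid by adding $2^{d-1}-kl$ edges. None of them is an edge of $P$, because the graph of a face is an induced subgraph. After they are added to $G(P)$, every motion agrees on $F$ with a trivial motion. By (1) it agrees with that trivial motion everywhere, which proves (2).
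\end{proof}

Corollary \ref{cor:cubical} follows. Indeed, if all hyperplanes are embedded, then each ridge is crossed by $d-2\geq k-1$ distinct ones, and the case $k>l$ is obtained by exchanging the sides. We also get the following extension of \cite[Cor.~6.6]{KNN}.

\begin{cor}
The graph of a stacked cubical $d$-polytope, $d\geq4$, is $(k,l)$-stress free whenever $k+l=d+1$.
\end{cor}

\begin{proof}
Stacking on a facet $F$ replaces $F$ by the other facets of $F\times[0,1]$. Using a new coordinate for each stacking, we see that the boundary complex is a subcomplex of a cube. So all hyperplanes are clean. By Theorem \ref{thm:cubical}(1) and Corollary \ref{cor:cube}, the rigidity matrix has rank at least $l|A|+k|B|-2^{d-1}$. A stacked polytope has $|A|=|B|$ and $f_1=\frac{d+1}{2}f_0-2^{d-1}$, so this bound equals the number of edges.
\end{proof}

\section{Facet-ridge graphs of balanced complexes}

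Part (1) of Theorem \ref{thm:simple} is the Coloring Lemma. We now prove the other two parts.

\subsection{The case $k=1$}

We will show that a subgraph violating Whiteley's count is bounded by a small set of ridges, and that these ridges assemble into boundaries of simplices. The next lemma carries out the assembly. For tuples indexed by colors, let $\pi_i$ be the map that deletes the coordinate of color $i$. We apply it to multisets, keeping multiplicities.

\begin{lem}\label{lem:marginals}
Let $V_1,\dots,V_d$ be sets and let $0\leq j\leq d-2$. For each $i$, let $\RR_i$ be a multiset of $j$ elements of $\prod_{h\neq i}V_h$. Assume that $\pi_h\RR_i=\pi_i\RR_h$ for all $h\neq i$. Then there is a multiset $\TT$ of $j$ elements of $\prod_hV_h$ with $\pi_i\TT=\RR_i$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$, so that $d\geq3$. The multiset of first coordinates of $\RR_i$ is the same for all $i\geq2$. If it takes only one value $v$, put $\TT=\{v\}\times\RR_1$. Then for $i\geq2$,
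\[
\pi_i\TT=\{v\}\times\pi_i\RR_1=\{v\}\times\pi_1\RR_i=\RR_i .
\]

Otherwise each value $v$ occurs $j_v\leq j-1\leq d-3$ times. Take the elements of $\RR_2,\dots,\RR_d$ with first coordinate $v$, and delete that coordinate. The resulting multisets satisfy the hypothesis for the $d-1$ colors $2,\dots,d$. Let $\TT_v$ be given by induction, and let $\TT$ be the union of the multisets $\{v\}\times\TT_v$. Then $\pi_i\TT=\RR_i$ for $i\geq2$.

Regard $f=\pi_1\TT-\RR_1$ as an integer-valued function on $V_2\times\dots\times V_d$. For $i\geq2$ we have $\pi_if=\pi_1\RR_i-\pi_i\RR_1=0$, so $f$ sums to zero along every coordinate line. A nonzero function on a product of $n$ sets with this property has at least $2^n$ points in its support. Indeed, at least two of its slices in the first direction are nonzero, and we can apply induction on $n$ to each. But the support of $f$ has at most $2j\leq2(d-2)<2^{d-1}$ points. Hence $f=0$.
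\end{proof}

Let $K$ and $G=(A\uplus B,E)$ be as in Theorem \ref{thm:simple}. Color the edges of $G$ as in the proof of Lemma \ref{lem:color}. Each color class is a perfect matching, and $|A|=|B|\geq d$. For $X\subseteq A$, let $N(X)$ be the set of neighbors of $X$.

\begin{lem}\label{lem:expansion}
Assume that $K$ has no missing facets. If $\emptyset\neq X\subseteq A$ and $|A\setminus X|\geq d-1$, then $|N(X)|\geq|X|+d-1$.
\end{lem}

\begin{proof}
Suppose that $j=|N(X)|-|X|\leq d-2$, and put $S=X\cup N(X)$. Call an edge a \emph{cut edge} if it has exactly one end in $S$. The edges of color $i$ match $X$ into $N(X)$, so $j\geq0$ and exactly $j$ of them are cut edges. Let $\RR_i$ be the set of the corresponding $j$ ridges, viewed as tuples of vertices indexed by the colors other than $i$.

We claim that $\pi_h\RR_i=\pi_i\RR_h$. The edges of colors $h$ and $i$ form disjoint cycles. All facets on one such cycle have the same vertices in the other $d-2$ colors. If the cycle is not contained in $S$, it meets $S$ in disjoint paths, possibly single vertices. Both ends of such a path lie in $B$, since all neighbors of $X$ are in $S$. The path therefore has an even number of edges, and the two edges of the cycle that leave it have different colors. This pairs the cut edges of color $i$ with those of color $h$ on the same cycle, and the claim follows.

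Let $\TT$ be given by Lemma \ref{lem:marginals}. Each $T\in\TT$ is a set of $d$ vertices all of whose $(d-1)$-subsets are ridges of $K$. As there are no missing facets, $T$ is a facet. All $d$ edges of $G$ at $T$ are cut edges. Every vertex of $S$ has a neighbor in $S$, so $T\notin S$. Every cut edge is incident with some $T\in\TT$, so no edge of $G$ leaves $S\cup\TT$. Since $G$ is connected, $A\setminus X\subseteq\TT$. This gives $d-1\leq|A\setminus X|\leq j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}(2)]
Choose $D\subseteq A$ with $|D|=d-1$, and delete one edge at each vertex of $D$. The resulting graph $G'$ has
\[
d|A|-(d-1)=(d-1)|A|+|B|-(d-1)
\]
edges. Consider an induced subgraph of $G'$ with sides $A'$ and $B'$, where $|B'|\geq d-1$. Let $X$ be the set of vertices of $A'$ that have degree $d$ in this subgraph. Then $X\cap D=\emptyset$ and $N(X)\subseteq B'$. Hence $|X|\leq|B'|-(d-1)$; this is clear if $X$ is empty, and follows from Lemma \ref{lem:expansion} otherwise. The number of edges of the subgraph is thus at most
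\[
(d-1)|A'|+|X|\leq(d-1)|A'|+|B'|-(d-1).
\]
By Proposition \ref{prop:count}, $G'$ is $(1,d-1)$-rigid, and so is $G$. Exchanging $A$ and $B$ gives $(d-1,1)$-rigidity.
\end{proof}

\subsection{The case $2\leq k\leq d-2$}

Connected sums of cross-polytopes were used in \cite[Section 6.2]{KNN} to show that missing facets can destroy rigidity. Taking a bipyramid over such a polytope turns its missing facets into missing ridges. For $2\leq k\leq d-2$ these are still an obstruction.

\begin{proof}[Proof of Theorem \ref{thm:simple}(3)]
Fix an integer $t>d^2/4$. Start with a balanced simplicial $(d-1)$-polytope that has at least $t$ facets, for instance a connected sum of sufficiently many cross-polytopes. Glue a $(d-1)$-dimensional cross-polytope onto each of $t$ facets, matching the colors. This gives a balanced simplicial $(d-1)$-polytope $P_0$. Let $K$ be the boundary complex of the bipyramid over $P_0$, with both apices colored $d$.

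The complex $K$ is balanced, so its facet-ridge graph $G$ is bipartite. Its minimal nonfaces are the pair of apices and the minimal nonfaces of $\partial P_0$. The latter have at most $d-1$ vertices, because the graph of $P_0$ is $(d-1)$-colorable. So $K$ has no missing facets.

The graph $G$ is the Cartesian product of an edge with the facet-ridge graph of $\partial P_0$. Each glued cross-polytope contributes to the latter a copy of the graph of the $(d-1)$-cube with one vertex removed. Hence $G$ contains $t$ vertex-disjoint copies of the graph of the $d$-cube with two adjacent vertices removed. Each copy has $2^{d-1}-1$ vertices on each side and $d2^{d-1}-(2d-1)$ edges. Its $(k,d-k)$-rigidity matrix has rank at most $d(2^{d-1}-1)-k(d-k)$. For $2\leq k\leq d-2$, its space of stresses therefore has dimension at least
\[
k(d-k)-(d-1)=(k-1)(d-k-1)\geq1 .
\]
Thus a generic $(k,d-k)$-embedding of $G$ has at least $t$ independent stresses.

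On the other hand, $G$ has $d|A|$ edges and $|A|=|B|$. If it were $(k,d-k)$-rigid, its rigidity matrix would have rank $d|A|-k(d-k)$. Its space of stresses would then have dimension $k(d-k)\leq d^2/4<t$.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{thm:cubical} needs the functions $\phi_i$ to be constant on large faces, and this fails where a hyperplane crosses itself. We know of no polytope for which the conclusion fails.

\begin{conj}
Theorem \ref{thm:cubical} holds for all cubical $d$-polytopes, $d\geq4$, with no assumption on their hyperplanes.
\end{conj}

Our results give no new inequality for face numbers, since the edge count that follows from Theorem \ref{thm:cubical} already follows from Proposition \ref{prop:Folkerts}. In particular, they do not advance the main open problem on lower bounds for cubical polytopes, which is the nonnegativity of the cubical $g$-numbers $g^c_i$ for $i\geq3$ \cite{Adin,BBC}.

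\end{document}
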